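\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[left=2.5cm,right=2.5cm,bottom=2.8cm,top=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Riemann--Hilbert Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newcommand{\ii}{\mathrm{i}}\newcommand{\ee}{\mathrm{e}}\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cI}{\mathcal{I}}
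\newcommand{\bB}{\mathbf{B}}\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\adj}{adj}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Inverse Scattering Transform for the Massive Thirring Model: Higher-Order Poles on the Continuous Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the inverse scattering transform for the massive Thirring model with no assumption on the number, order or location of the poles of the transmission coefficient. The initial data are smooth and converge rapidly, as $x\to\pm\infty$, to two independent reflectionless solutions with real poles of arbitrary order. This class contains all Schwartz data, all Schwartz perturbations of algebraic solitons, and step-like data of infinite charge with quasi-periodic tails. We prove that the direct scattering map is a bijection from this class onto an explicit set of scattering data, and that one uniquely solvable Riemann--Hilbert problem gives the solution for all time. Outside the light cone, the solution approaches its two backgrounds faster than any power of $|x|$. As an application, we remove the constraint $1+\lambda|\gamma(\lambda)|^2>0$ on the reflection coefficient. The zeros of this function become the poles of the background at $-\infty$, and the set where it is negative determines the mean charge density there.
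\end{abstract}

\section{Introduction}
The massive Thirring model (MTM) in laboratory coordinates is the system
\begin{equation}\label{mtm}
\left\{\begin{aligned}&\ii(u_t+u_x)+v+|v|^2u=0,\\&\ii(v_t-v_x)+u+|u|^2v=0.\end{aligned}\right.
\end{equation}
It goes back to Thirring \cite{Thirring}, and its Lax pair was found in \cite{Mikhailov,KM,KN}. Its charge density is $\rho=|u|^2+|v|^2$. The inverse scattering transform for decaying data was studied by Lee \cite{Lee}, by Pelinovsky and Saalmann \cite{PS} in the absence of eigenvalues and resonances, and by He, Liu and Qu \cite{HLQ} in the presence of simple eigenvalues. Luan, Xue and Liu \cite{LXL} allowed the transmission coefficient to have finitely many poles of arbitrary order, none of them on the continuous spectrum, and showed that the resulting Riemann--Hilbert (RH) problem is uniquely solvable. For rapidly decaying potentials, spectral singularities can be handled by the method of Zhou \cite{Zhou89b,Zhou95}. It was carried out for the derivative nonlinear Schr\"odinger (NLS) equation in \cite{JLPS}, and it is noted in \cite{PS} that the method of \cite{Zhou95} also applies to the MTM.

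All these works need integrable potentials. They exclude the algebraic soliton, which decays like $1/x$ and has an eigenvalue embedded in the continuous spectrum \cite{KPR}. Li, Pelinovsky and Tian \cite{LPT} obtained a double embedded eigenvalue as a singular limit of a double pole, and asked how embedded eigenvalues can be built into the RH problem directly. Zhao, He, Feng and Pelinovsky \cite{ZHFP} constructed double-Wronskian solutions, including rational solutions of every order. For the derivative NLS equation, Darboux transformations at points of the continuous spectrum are also known to give nondecaying quasi-periodic solutions \cite{Imai,XHW}. These are all explicit solutions without radiation. Embedded eigenvalues have been included in inverse scattering for the Korteweg--de Vries equation \cite{Rybkin}, but we know of no published scattering theory for the MTM that contains the above solutions and their perturbations.

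In this paper we give such a theory. We consider smooth data that converge rapidly at each end to a reflectionless solution with real poles, the two ends being unrelated (Definition \ref{def:X}). Our main result, Theorem \ref{thm:main}, states that the scattering map is a bijection from this class onto the set in Definition \ref{def:S}, and that RH problem \ref{rh1} solves the Cauchy problem. It also gives the behavior of the solution outside the light cone and its mean charge density at both ends. Compared with \cite{LXL}, the spectral assumption is removed, the data need not decay, and the range of the scattering map is determined. We also characterize the embedded eigenvalues (Proposition \ref{prop:eig}) and answer the question of \cite{LPT} (Section \ref{sec:ex}). We work with $C^\infty$ data throughout, and we do not study large times inside the light cone.

The larger class already arises from the RH problem of \cite{LXL}. The reflection coefficient of a rapidly decaying potential satisfies $1+\lambda|\gamma(\lambda)|^2>0$, which is a restriction for $\lambda<0$. The RH problem remains solvable without it, but its solution is then no longer rapidly decreasing. Corollary \ref{cor:LXL} identifies this solution.

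Several tools are borrowed. The gauge transformations at $\lambda=0$ and $\lambda=\infty$ are adapted from \cite{PS}. The vanishing lemma follows \cite{Zhou89a,LXL}, and the recovery of both $u$ and $v$ at $\lambda=0$ is taken from \cite{HLQ,LXL}. The idea of avoiding poles by using the fundamental solution normalized at one point is that of Zhou \cite{Zhou89b} and of Bilman and Miller \cite{BM}. The two main additional steps are a reduction to a pole-free problem on the real line whose jump matrix has diagonal entries of variable sign (Lemma \ref{lem:complete}), and a parametrix that turns the zeros of these entries into real poles (Theorem \ref{thm:asym}).

Section \ref{sec:dir} constructs the backgrounds, the Jost solutions and the scattering data, and describes the discrete spectrum. Section \ref{sec:inv} solves the RH problem, proves the main theorem and gives examples.

We use the following notation. For a matrix $\bX$, $\bX_j$ is its $j$-th column, $\bX_{ij}$ its $(i,j)$-entry and $\adj\bX$ its adjugate. The Pauli matrices are $\sigma_j$. Let $\Gamma=\RR\cup\{\infty\}$ and $\Omega=\CC^+\cup\Gamma$. The variable $w=(\lambda-\ii)/(\lambda+\ii)$ identifies these sets with the unit circle and the closed unit disk, and smoothness on them means $C^\infty$ smoothness in $w$. We denote by $\cA$ the algebra of functions that are holomorphic in $\CC^+$ and smooth on $\Omega$. A \emph{unit} is an element of $\cA$ without zeros. A smooth function is \emph{flat} if it vanishes to infinite order at $0$ and $\infty$. For example,
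\begin{equation}
E(\lambda)=\exp\big(-(-\ii\lambda)^{1/2}-(-\ii\lambda)^{-1/2}\big)
\end{equation}
is a flat element of $\cA$ with no other zeros. Let $\cG$ be the algebra of $2\times2$ matrices over $\cA$ with $\bX_{21}(0)=\bX_{12}(\infty)=0$. Put
\begin{equation}
f^*(\lambda)=\overline{f(\bar\lambda)},\qquad
\bX^\sharp=\mat{\bX_{22}^*}{-\lambda^{-1}\bX_{21}^*}{-\lambda\bX_{12}^*}{\bX_{11}^*}.
\end{equation}
The involution $\sharp$ preserves products. For $\bX\in\cG$, the matrix $\bX^\sharp$ is smooth on the closed lower half-plane, including $\infty$, and it is again upper triangular at $0$ and lower triangular at $\infty$.

For a polynomial $p$ with real zeros, $g\equiv0\pmod p$ means that $g$ vanishes at each zero of $p$ at least to the same order as $p$. By Taylor's formula, division of such a $g$ by $p$ costs at most $\deg p$ derivatives. Finally, $O(x^{-\infty})$ means $O(|x|^{-K})$ for every $K$.

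\section{Direct scattering problem}\label{sec:dir}
We conjugate the Lax pair of \cite{PS,LXL}, with spectral parameter $\zeta$, by $\diag(1,\zeta)$ and put $\lambda=\zeta^2$. With $\partial_\pm=\partial_t\pm\partial_x$ it reads $\partial_\pm\psi=\bL_\pm\psi$, where
\begin{equation}\label{lax}
\bL_+=\frac\ii2(\lambda-|v|^2)\sigma_3-\ii\mat0{\bar v}{\lambda v}0,\quad
\bL_-=\frac\ii2(\lambda^{-1}-|u|^2)\sigma_3-\ii\mat0{\lambda^{-1}\bar u}u0 .
\end{equation}
Its compatibility condition is \eqref{mtm}. Both matrices are traceless and fixed by $\sharp$. The spectral problem is
\begin{equation}\label{spec}
\psi_x=\bU\psi,\qquad \bU=\tfrac12(\bL_+-\bL_-).
\end{equation}
We write $k=\frac14(\lambda-\lambda^{-1})$ and $\Theta(x,t;\lambda)=kx+\frac14(\lambda+\lambda^{-1})t$. Note that $\operatorname{Im}k>0$ in $\CC^+$.

\subsection{Real-pole backgrounds}
The dressing argument will be used twice, in the following form.

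\begin{lemma}\label{lem:dress}
Let $\bN(x,t;\lambda)$ be defined for $\lambda$ near $0$ and $\infty$, holomorphic off the real axis, and smooth in all variables up to that axis from either side. Suppose that $\det\bN=1$, $\bN^\sharp=\bN$, and that from both sides
\begin{equation}\label{values}
\bN(\infty)=\mat n0{-nv}{\bar n},\qquad \bN(0)=\mat{\bar n}{n\bar u}0n,\qquad |n|=1 .
\end{equation}
Put $\Phi=\bN\ee^{\ii\Theta\sigma_3}$. If the matrices $\bK_\pm=(\partial_\pm\Phi)\Phi^{-1}$ extend holomorphically to $\CC\setminus\{0\}$, then $\bK_\pm=\bL_\pm$. In particular $(u,v)$ solves \eqref{mtm}. Moreover $n_x=\frac\ii4\rho n$.
\end{lemma}
\begin{proof}
The symmetry gives $\lambda\bN_{12}\to\bar n\bar v$ at $\infty$ and $\lambda^{-1}\bN_{21}\to-\bar nu$ at $0$. We have
\[
\bK_\pm=(\partial_\pm\bN)\bN^{-1}+\frac\ii2\lambda^{\pm1}\sigma_3
+\ii\lambda^{\pm1}\mat{\bN_{12}\bN_{21}}{-\bN_{11}\bN_{12}}{\bN_{21}\bN_{22}}{-\bN_{12}\bN_{21}} .
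\]
So $\bK_+$ is traceless, entire and $O(\lambda)$. Expanding at $\infty$ gives
\[
(\bK_+)_{11}=\tfrac\ii2\lambda-\ii|v|^2+\bar n\,\partial_+n,\quad(\bK_+)_{12}=-\ii\bar v,\quad(\bK_+)_{21}=-\ii\lambda v+c,
\]
with $c$ independent of $\lambda$. At $\lambda=0$ the matrix $\bK_+$ is upper triangular with $(1,1)$-entry $-\bar n\,\partial_+n$. Hence $c=0$ and $\bar n\,\partial_+n=\frac\ii2|v|^2$, so $\bK_+=\bL_+$. In the same way, expanding $\bK_-$ at $0$ gives
\[
(\bK_-)_{11}=\tfrac\ii2\lambda^{-1}-\ii|u|^2-\bar n\,\partial_-n,\quad(\bK_-)_{12}=-\ii\lambda^{-1}\bar u+c',\quad(\bK_-)_{21}=-\ii u .
\]
Evaluation at $\infty$ gives $c'=0$ and $\bar n\,\partial_-n=-\frac\ii2|u|^2$.
\end{proof}

We call $(p,r)$ an \emph{admissible pair} if $p$ is a monic polynomial of even degree $2d\geqslant0$ whose zeros are all real and negative, and $r$ is a polynomial, taken modulo $p$, such that $1+\lambda rr^*\equiv0\pmod p$. The zeros of $p$ may have any multiplicities.

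\begin{prop}\label{prop:bg}
Let $(p,r)$ be admissible. For each $(x,t)\in\RR^2$ there are a unique monic polynomial $a(\lambda)$ of degree $d$ and a unique polynomial $b(\lambda)=\sum_{j<d}b_j\lambda^j$ such that
\begin{equation}\label{linsys}
b+r\ee^{2\ii\Theta}a\equiv0\pmod p .
\end{equation}
They satisfy $aa^*+\lambda bb^*=p$. The functions
\begin{equation}\label{bg}
u=\frac{\overline{b(0)}}{\sqrt{p(0)}},\qquad v=\frac{a(0)\,\overline{b_{d-1}}}{\sqrt{p(0)}}
\end{equation}
solve \eqref{mtm} and are bounded on $\RR^2$ together with each derivative. If $n(x,t)$ is smooth and $\bar n^2=a(0)/\sqrt{p(0)}$, then
\begin{equation}
\bP=\mat n00{\bar n}\mat ab{-\lambda b^*}{a^*}
\end{equation}
has coefficients that are bounded together with each derivative, and $\bP\ee^{\ii\Theta\sigma_3}$ solves the Lax pair. Uniformly in $x_1,x_2,t$,
\begin{equation}\label{bgcharge}
\int_{x_1}^{x_2}\rho\dd x=(x_2-x_1)\int_{\{p<0\}}(1+\lambda^{-2})\dd\lambda+O(1).
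\end{equation}
\end{prop}
\begin{proof}
Eq.\,\eqref{linsys} consists of $2d$ linear equations in $2d$ unknowns. It implies
\[
aa^*+\lambda bb^*\equiv aa^*(1+\lambda rr^*)\equiv0\pmod p .
\]
For a solution of the homogeneous system the left side has degree less than $2d$, so it is zero. Taking $\lambda>0$ gives $a=b=0$. Thus \eqref{linsys} has a unique solution, smooth in $(x,t)$. For this solution the left side is monic of degree $2d$, so it equals $p$. In particular $|n|=1$, and restricting to $\lambda\in[1,2]$ shows that the coefficients of $a$ and $b$ are bounded.

We have $\det\bP=p$ and $\bP^\sharp=\bP$. Eq.\,\eqref{linsys}, its conjugate and admissibility give
\begin{equation}\label{kernel}
\bP_2+r\ee^{2\ii\Theta}\bP_1\equiv0\pmod p .
\end{equation}
Therefore
\begin{equation}\label{unimod}
\bP\ee^{\ii\Theta\sigma_3}\mat1{r/p}0{1/p}
\end{equation}
is holomorphic in $\CC\setminus\{0\}$ with determinant $1$. The last factor does not depend on $(x,t)$. So Lemma \ref{lem:dress} applies to $\bP/\sqrt p$, with $\sqrt p>0$ at $0$ and $\sqrt p\sim\lambda^d$ at $\infty$, and it yields the solution \eqref{bg}. The identities $\partial_\pm\bP=\bL_\pm\bP-\frac\ii2\lambda^{\pm1}\bP\sigma_3$ express the derivatives of the coefficients of $\bP$ as polynomials in these coefficients and their conjugates. Hence all derivatives are bounded.

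It remains to prove \eqref{bgcharge}. For $\lambda\leqslant0$ we have $|a|^2-|\lambda||b|^2=p$. At a zero $\mu$ of $p$, $\bP_1\neq0$ by \eqref{unimod}, so $a(\mu)$ and $b(\mu)$ are both nonzero. Thus, for $\lambda\leqslant0$, $a$ has no zero where $p\geqslant0$ and $b$ has no zero where $p\leqslant0$. On each interval of these two sets choose arguments continuous in $(x,t,\lambda)$. The argument of a polynomial of degree at most $d$ varies by at most $\pi d$ on a real interval free of its zeros. Also $\arg b(\mu)-\arg a(\mu)-2\Theta(\mu)$ is constant by \eqref{linsys}. Move from $\lambda=-\infty$ to $\lambda=0$, following $a$ where $p\geqslant0$ and $b$ where $p\leqslant0$. This gives
\[
\arg a(0)=-2\sum\big(\Theta(\mu')-\Theta(\mu)\big)+O(1),
\]
where $(\mu,\mu')$ runs over the components of $\{p<0\}$. By Lemma \ref{lem:dress}, $\partial_x\arg a(0)=-\rho/2$, and \eqref{bgcharge} follows.
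\end{proof}

We call \eqref{bg} the \emph{background} of $(p,r)$. It is zero if $p=1$, and quasi-periodic if the zeros of $p$ are simple. A translate of a background is a background. The same holds for its \emph{mirror image} under the symmetry
\begin{equation}\label{mirror}
(u,v)(x,t)\mapsto(v,u)(-x,t)
\end{equation}
of \eqref{mtm}. Indeed, $\Theta(-x,t;1/\lambda)=\Theta(x,t;\lambda)$. So the polynomials $\lambda^da(1/\lambda)/a(0)$ and $\lambda^{d-1}b(1/\lambda)/a(0)$, taken at $(-x,t)$, solve \eqref{linsys} for the admissible pair represented by $\lambda^{2d}p(1/\lambda)/p(0)$ and $r(1/\lambda)/\lambda$. In \eqref{bg} they interchange $u$ and $v$.

\begin{definition}\label{def:X}
The class $\cX$ consists of all $(u_0,v_0)\in C^\infty(\RR;\CC^2)$ for which there are admissible pairs $(p_\pm,r_\pm)$, with backgrounds $(u^\pm,v^\pm)$, such that for every $j\geqslant0$
\[
\partial_x^j\big[(u_0,v_0)(x)-(u^\pm,v^\pm)(x,0)\big]=O(x^{-\infty}),\qquad x\to\pm\infty .
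\]
\end{definition}

\subsection{Jost solutions}
Fix $(u_0,v_0)\in\cX$ and $t=0$. Objects belonging to the two backgrounds carry the label $\pm$.

\begin{theorem}\label{thm:jost}
For $\lambda\in\Omega\setminus\{0,\infty\}$, Eq.\,\eqref{spec} has unique solutions $\psi_\pm=\ee^{\pm\ii kx}m_\pm$ with
\begin{equation}\label{jost}
m_+=\bP^+_1+O(x^{-\infty})\quad(x\to+\infty),\qquad m_-=\bP^-_2+O(x^{-\infty})\quad(x\to-\infty).
\end{equation}
They never vanish, and \eqref{jost} may be differentiated in $\lambda$. For each $x$, the entries of $(\lambda+\ii)^{-d_\pm}m_\pm$ belong to $\cA$, and
\begin{equation}\label{jostlim}
\begin{aligned}
&\lim_{\lambda\to\infty}\lambda^{-d_+}m_+=\nu_+\binom1{-v_0},&&m_+|_{\lambda=0}=\sqrt{p_+(0)}\,\bar\nu_+\binom10,\\
&\lim_{\lambda\to\infty}\lambda^{-d_-}m_-=\bar\nu_-\binom01,&&m_-|_{\lambda=0}=\sqrt{p_-(0)}\,\nu_-\binom{\bar u_0}1,
\end{aligned}
\end{equation}
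where $\nu_\pm(x)=n^\pm(x,0)\exp\big(\frac\ii4\int_{\pm\infty}^x(\rho-\rho^\pm)\dd y\big)$.
\end{theorem}
\begin{proof}
We treat $m_+$ on an arbitrary half-line $x\geqslant x_0$. The proof for $m_-$ is the same with the two ends and the two columns interchanged. Write $\bP=\bP^+$, $p=p_+$ and $d=d_+$.

\emph{Finite nonzero $\lambda$.} Consider the Volterra equation
\begin{equation}\label{volt}
\begin{aligned}
&m_+(x)=\bP_1(x)-\int_x^\infty\bK(x,y)(\bU-\bU^+)(y)\,m_+(y)\dd y,\\
&\bK(x,y)=\bP(x)\diag\big(1,\ee^{2\ii k(y-x)}\big)\bP(y)^{-1}.
\end{aligned}
\end{equation}
The kernel is $\ee^{\ii k(y-x)}$ times the transfer matrix of the background, so it is holomorphic in $\CC\setminus\{0\}$. On compact subsets of $\Omega\setminus\{0,\infty\}$ and for $y\geqslant x$, we have $\partial_\lambda^l(p\bK)=O((1+y-x)^l)$. Hence $\partial_\lambda^l\bK=O((1+y-x)^{l+2d})$. Since $\bU-\bU^+=O(y^{-\infty})$, the Volterra series converges together with all its $\lambda$-derivatives. This gives a solution that is holomorphic in $\CC^+$, smooth up to $\RR\setminus\{0\}$, and satisfies \eqref{jost} with its $\lambda$-derivatives.

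If $\psi$ solves \eqref{spec} and $\ee^{-\ii kx}\psi=O(x^{-\infty})$, variation of constants shows that $\ee^{-\ii kx}\psi$ solves the homogeneous form of \eqref{volt}. So $\psi=0$, which proves uniqueness. If $\psi_+$ vanished at one point, it would vanish for all $x$, and \eqref{volt} would give $\bP_1=0$. This contradicts \eqref{unimod}.

\emph{Large and small $\lambda$.} At both $\infty$ and $0$, $z=1/k$ is a local coordinate. Put
\[
\bT=\mat10{v_0}1\ \text{ near }\infty,\qquad\bT=\mat1{-\bar u_0}01\ \text{ near }0 .
\]
Multiplying out gives $\bT\bU\bT^{-1}+\bT_x\bT^{-1}=\ii k\sigma_3+\bQ$. Here $\bQ$ is traceless, and it is affine in $\lambda^{-1}$ in the first case and in $\lambda$ in the second. Its coefficients are polynomials in $u_0,v_0$, their first derivatives and the conjugates of these. At $z=0$ we have $\bQ_{11}=\frac\ii4\rho$ in the first case and $\bQ_{11}=-\frac\ii4\rho$ in the second. The substitution $m_+=\bT^{-1}\bT^+\bP\chi$ gives
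\begin{equation}\label{chi}
\chi_x=\diag(0,-2\ii/z)\chi+\bW\chi,\qquad\bW=(\bT^+\bP)^{-1}(\bQ-\bQ^+)(\bT^+\bP).
\end{equation}
The matrix $\bW$ is holomorphic in a disk about $z=0$. There it is uniformly $O(x^{-\infty})$, and so are its $x$-derivatives. By the uniqueness just proved, $\chi$ is the solution of the Volterra equation for \eqref{chi} with kernel $\diag(1,\ee^{2\ii(y-x)/z})\bW(y)$ and free term $(1,0)^{\mathrm T}$.

Eq.\,\eqref{chi} has a formal solution $\sum_jz^j\chi^{(j)}(x)$ with
\[
\chi^{(0)}=\Big(\exp\Big(-\int_x^\infty\bW_{11}(y;0)\dd y\Big),\,0\Big)^{\mathrm T}
\]
and with $\chi^{(j)}=O(x^{-\infty})$, together with its derivatives, for $j\geqslant1$. Indeed, the second row of \eqref{chi} determines $\chi_2^{(j)}$ from earlier terms, and the first row then determines $\chi_1^{(j)}$ by a quadrature from $+\infty$. The partial sum of order $K$ solves \eqref{chi} up to $z^K$ times a function that is holomorphic in $z$ and $O(x^{-\infty})$. Its difference from $\chi$ therefore solves the Volterra equation with a free term $O(z^K)$. Each $z$-derivative of the exponential costs at most a factor $C(1+y-x)|z|^{-2}$. So the $l$-th derivative of the difference is $O(|z|^{K-2l})$ for $\operatorname{Im}k\geqslant0$. As $K$ is arbitrary, $\chi$ is smooth up to $z=0$.

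Finally, $\bT^+\bP/\sqrt p$ equals $\diag(n^+,\bar n^+)$ at $\infty$ and $\diag(\bar n^+,n^+)$ at $0$. Hence $\bW_{11}=\bQ_{11}-\bQ^+_{11}$ at $z=0$, and the formula for $\chi^{(0)}$ gives \eqref{jostlim}.
\end{proof}

\subsection{Scattering matrix}
We use the two Jost solutions at $x=0$ as scattering data. For $\bF\in\cG$ put $\alpha=\det\bF$, and on $\Gamma$ define the scattering matrix
\begin{equation}\label{smat}
\adj(\bF^\sharp)\,\bF=\mat{A_+}\beta{\lambda\bar\beta}{A_-}.
\end{equation}
Its entries are smooth on $\Gamma$. Explicitly,
\begin{equation}
\begin{aligned}
&A_+=|\bF_{11}|^2+\lambda^{-1}|\bF_{21}|^2,\qquad A_-=|\bF_{22}|^2+\lambda|\bF_{12}|^2,\\
&\beta=\bar\bF_{11}\bF_{12}+\lambda^{-1}\bar\bF_{21}\bF_{22},\qquad|\alpha|^2+\lambda|\beta|^2=A_+A_- .
\end{aligned}
\end{equation}

\begin{definition}\label{def:S}
A \emph{scattering datum} is a matrix $\bF\in\cG$ such that
\begin{itemize}
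\item[(S1)] neither column of $\bF$ vanishes at any point of $\Omega$, and $\alpha(0)\alpha(\infty)\neq0$;
\item[(S2)] $\beta$ is flat;
\item[(S3)] $A_+$ and $A_-$ have no zero of infinite order.
\end{itemize}
We identify $\bF$ with $\bF\diag(g_1,g_2)$ for all units $g_1,g_2$, and denote the set of classes by $\cS$.
\end{definition}

There is no sign condition on $A_\pm$, and no condition on the zeros of $\alpha$ in $\Omega\setminus\{0,\infty\}$. Each class contains a \emph{normalized} datum, whose diagonal entries equal $1$ at both $0$ and $\infty$.

A datum determines an admissible pair as follows. The function $A_+$ is positive on $[0,\infty]$. By (S3) it has finitely many zeros on the circle $\Gamma$, all negative, of even total order $2d$. Let $p$ be the monic polynomial with these zeros. The function $(1+\lambda^2)^dA_+/p$ is smooth and positive on $\Gamma$, so it is the squared modulus of a unit, unique up to a constant phase. Hence there is a function $\kappa$, unique up to sign, such that $(\lambda+\ii)^d\kappa$ is a unit and
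\begin{equation}\label{kappa}
A_+=p|\kappa|^2\ \text{ on }\RR,\qquad f_1(0)\lim_{\lambda\to\infty}\lambda^{-d}f_1(\lambda)>0,\quad\text{where }f=\bF_1/\kappa .
\end{equation}
Since $|f_1|^2+\lambda^{-1}|f_2|^2=p$ and $f\neq0$, the entry $f_1$ does not vanish at the zeros of $p$. Define
\begin{equation}\label{rdef}
r\equiv\frac{\bar f_2}{\lambda f_1}\pmod p .
\end{equation}
Then $1+\lambda|r|^2\equiv p/|f_1|^2\equiv0$. We call $(p,r)$ the \emph{right pair} of $\bF$. It depends only on the class of $\bF$.

\begin{prop}\label{prop:direct}
For $(u_0,v_0)\in\cX$, the matrix
\begin{equation}\label{Fdef}
\bF(\lambda)=\big((\lambda+\ii)^{-d_+}\psi_+(0;\lambda),\ (\lambda+\ii)^{-d_-}\psi_-(0;\lambda)\big)
\end{equation}
is a scattering datum, with $A_\pm=(1+\lambda^2)^{-d_\pm}p_\pm$ and right pair $(p_+,r_+)$. Its class is the only one in $\cS$ whose first and second columns, for $\lambda\in\CC^+$, are values at $x=0$ of solutions of \eqref{spec} decaying at $+\infty$ and at $-\infty$, respectively.
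\end{prop}
\begin{proof}
Let $\Psi_0(x;\lambda)$ be the fundamental solution of \eqref{spec} equal to $\bI$ at $x=0$. It is holomorphic in $\CC\setminus\{0\}$, with $\det\Psi_0=1$ and $\Psi_0^\sharp=\Psi_0$. Theorem \ref{thm:jost} gives (S1) and shows that
\begin{equation}\label{N0}
\bN_0(x;\cdot)=\Psi_0\bF\ee^{-\ii kx\sigma_3}\in\cG\qquad\text{for every }x .
\end{equation}
The matrix $\adj(\bN_0^\sharp)\bN_0$ is smooth on $\Gamma$. Its diagonal entries are $A_\pm$ and its $(1,2)$-entry is $\beta\ee^{2\ii kx}$. Letting $x\to\pm\infty$ gives the formulas for $A_\pm$, and hence (S3). Both $\beta$ and $\beta\ee^{2\ii k}$ are smooth on $\Gamma$, while $\ee^{2\ii k}$ has no limit at $0$ or $\infty$. This forces (S2).

In \eqref{kappa} we may take $\kappa=(\lambda+\ii)^{-d_+}$ and $f=\psi_+(0;\cdot)$, by \eqref{jostlim}. Write $\psi_+=(\psi_1,\psi_2)^{\mathrm T}$. For real $\lambda$ the vector
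\[
\phi=r_+\psi_++(-\lambda^{-1}\bar\psi_2,\bar\psi_1)^{\mathrm T}
=\ee^{-\ii kx}\big(\bP_2^++r_+\ee^{2\ii kx}\bP_1^+\big)+O(x^{-\infty})
\]
solves \eqref{spec}. Let $\mu$ be a zero of $p_+$ of order $l$. By \eqref{kernel}, $\partial_\lambda^j\phi(x;\mu)=O(x^{-\infty})$ for $j<l$. Once the lower derivatives vanish, this derivative solves \eqref{spec}, so it vanishes by uniqueness. Hence $\phi\equiv0\pmod{p_+}$, and its first entry at $x=0$ gives \eqref{rdef}.

For $\lambda\in\CC^+$, $\psi_\pm$ decays exponentially at $\pm\infty$. Two solutions that decay at the same end are proportional, because their Wronskian is constant. Two proportional columns over $\cA$ without zeros differ by a unit. This proves the last statement.
\end{proof}

For Schwartz data we have $A_\pm=1$, and $\alpha,\beta$ are the scattering coefficients of \cite{LXL}.

\subsection{Discrete spectrum}
We call $\lambda_0\in\Omega\setminus\{0,\infty\}$ an eigenvalue if \eqref{spec} has a nonzero solution in $L^2(\RR)$ at $\lambda=\lambda_0$.

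\begin{prop}\label{prop:eig}
A point $\lambda_0\in\CC^+$ is an eigenvalue if and only if $\alpha(\lambda_0)=0$. A point $\lambda_0\in\RR\setminus\{0\}$ is an eigenvalue if and only if $\alpha(\lambda_0)=0$ and both $A_+$ and $A_-$ have a multiple zero at $\lambda_0$.
\end{prop}
\begin{proof}
The solution $\psi_\pm$ is bounded near $\pm\infty$, so its Wronskian with any $L^2$ solution is zero. Thus $\lambda_0$ is an eigenvalue exactly when $\alpha(\lambda_0)=0$ and $\psi_\pm$ is square integrable near $\pm\infty$. The latter always holds in $\CC^+$.

Let $\lambda_0$ be real, and let $\bP$ belong to either background. If $p(\lambda_0)\neq0$, both columns of $\bP(\lambda_0)$ are bounded away from zero, since $\bP$ is bounded and $\det\bP=p$. If $p(\lambda_0)=0$, the two columns have comparable norms by \eqref{kernel}. At a simple zero they are again bounded away from zero, since $p'=\det(\partial_\lambda\bP_1,\bP_2)+\det(\bP_1,\partial_\lambda\bP_2)$. At a multiple zero we may differentiate \eqref{kernel} in $\lambda$, which gives $x\bP_1(\lambda_0)=O(1)$. Both columns are then $O(1/x)$. Now apply \eqref{jost}.
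\end{proof}

\section{Inverse problem}\label{sec:inv}
Proposition \ref{prop:direct} defines the direct scattering map $\cD:\cX\to\cS$. We now start from an arbitrary scattering datum $\bF$ and construct a solution of \eqref{mtm}.

\subsection{Riemann--Hilbert problem}
\begin{problem}\label{rh1}
Find a matrix $\bN(x,t;\lambda)$ with the following properties.
\begin{itemize}
\item\textbf{Analyticity:} $\bN(x,t;\cdot)\in\cG$.
\item\textbf{Continuation:} $\Psi=\bN\ee^{\ii\Theta\sigma_3}\bF^{-1}$ extends holomorphically to $\CC\setminus\{0\}$, and $\Psi^\sharp=\Psi$.
\item\textbf{Normalization:} $\det\bN=\alpha$ and $\bN_{11}(0)\bN_{11}(\infty)=\bF_{11}(0)\bF_{11}(\infty)$.
\end{itemize}
\end{problem}

On the real axis, $\Psi^\sharp=\Psi$ is the jump condition
\[
\bar\alpha\,\bN=\bN^\sharp\mat{A_+}{\beta\ee^{2\ii\Theta}}{\lambda\bar\beta\ee^{-2\ii\Theta}}{A_-}.
\]
The regularity of $\Psi$ at the zeros of $\alpha$, real or not, takes the place of residue conditions. Replacing $\bF$ by $\bF\diag(g_1,g_2)$ replaces $\bN$ by $\bN\diag(g_1,g_2)$.

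We shall reduce this problem to a pole-free one. By a \emph{jump matrix} we mean a smooth matrix on $\Gamma$ of the form
\begin{equation}\label{J}
\bJ=\mat A\gamma{\lambda\bar\gamma}D,\qquad\det\bJ=1,\qquad\bJ(0)=\bJ(\infty)=\bI,
\end{equation}
with $A,D$ real and $\gamma$ flat. The entries $A$ and $D$ are positive for $\lambda\geqslant0$, but may change sign for $\lambda<0$. Since $\gamma$ is flat, $\bJ_\Theta=\ee^{\ii\Theta\sigma_3}\bJ\ee^{-\ii\Theta\sigma_3}$ is smooth on $\RR^2\times\Gamma$.

\begin{problem}\label{rh2}
Find a matrix $\bM(x,t;\lambda)$ with the following properties.
\begin{itemize}
\item\textbf{Analyticity:} $\bM$ is holomorphic in $\CC\setminus\RR$ and smooth up to $\Gamma$ from each side.
\item\textbf{Jump:} the boundary values from $\CC^\pm$ satisfy $\bM_+=\bM_-\bJ_\Theta$.
\item\textbf{Normalization:} $\bM(\infty)=\bI$.
\end{itemize}
\end{problem}

\begin{lemma}[Vanishing lemma]\label{lem:vanish}
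Let a row $y=(y_1,y_2)$ satisfy the analyticity and jump conditions of RH problem \ref{rh2}, with $y_2(\infty)=0$. Then $y_1y_1^*+\lambda y_2y_2^*=|y_1(\infty)|^2$ identically. If also $y_1(\infty)=0$, then $y=0$.
\end{lemma}
\begin{proof}
Let $\Lambda=\diag(1,\lambda)$ and $h=y_1y_1^*+\lambda y_2y_2^*$. On $\RR$ we have $h_+=y_-\bJ_\Theta\Lambda\,\bar y_-^{\mathrm T}$ and $h_-=\bar h_+$. The matrix $\bJ_\Theta\Lambda$ is Hermitian, so $h$ has no jump and is entire. It tends to $|y_1(\infty)|^2$, so it is constant. For $\lambda>0$ the matrix $\bJ_\Theta\Lambda$ is positive definite. If $h=0$, then $y_\pm=0$ on the positive half-line, and hence $y=0$.
\end{proof}

\begin{prop}\label{prop:rh2}
For every jump matrix, RH problem \ref{rh2} has a unique solution, smooth in $(x,t)\in\RR^2$. The functions $u=\overline{\bM_{12}(0)}$ and $v=\bM_{21}(0)$ solve \eqref{mtm}. There is a smooth $n$ with $|n|=1$ and $\bar n^2=\bM_{11}(0)$. The matrix
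\begin{equation}\label{NJ}
\bN^{\bJ}=\mat n0{-nv}{\bar n}\bM
\end{equation}
is fixed by $\sharp$ and satisfies \eqref{values}, and $\bN^{\bJ}\ee^{\ii\Theta\sigma_3}$ solves the Lax pair.
\end{prop}
\begin{proof}
We use Birkhoff's theorem \cite[Theorem 8.1.2]{PSeg}. It states that a smooth loop in $GL_2(\CC)$ factors as $\bG_-\diag(w^{l_1},w^{l_2})\bG_+$, with integers $l_1\geqslant l_2$, where $\bG_+$ and $\bG_-$ are smooth and extend holomorphically and invertibly to the inside and the outside of the unit circle. On the open set of loops with $l_1=l_2=0$, the normalized factors depend smoothly on the loop.

For $\bJ_\Theta$ we have $l_1+l_2=0$, since its determinant is $1$. If $l_1>0$, the row given by $(w-1,0)\bG_+$ in $\CC^+$ and by $w^{-l_1}(w-1,0)\bG_-^{-1}$ in $\CC^-$ contradicts Lemma \ref{lem:vanish}. So $l_1=l_2=0$, and $\bM_\pm=\bG_+(\infty)^{-1}\bG_\pm^{\pm1}$ is a solution. Liouville's theorem gives $\det\bM=1$ and uniqueness.

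Lemma \ref{lem:vanish}, applied to the first row of $\bM$ and evaluated at $\lambda=0$, gives $|\bM_{11}(0)|=1$. So $n$ exists, and \eqref{values} follows by multiplying out \eqref{NJ}. Since $\bJ_\Theta^\sharp=\bJ_\Theta^{-1}$, the matrix $(\bN^{\bJ})^\sharp$ has the same jump as $\bN^{\bJ}$. Thus $(\bN^{\bJ})^\sharp(\bN^{\bJ})^{-1}$ is constant in $\lambda$. It is upper triangular at $0$, and lower triangular with diagonal entries $1$ at $\infty$, so it equals $\bI$. The jump of $\bN^{\bJ}\ee^{\ii\Theta\sigma_3}$ does not depend on $(x,t)$, and Lemma \ref{lem:dress} completes the proof.
\end{proof}

The next lemma removes all zeros of $\alpha$ at once.

\begin{lemma}\label{lem:complete}
Let $\bF$ be a normalized datum and $L\geqslant0$. There are $\bH\in\cG$ with $\det\bH=1$ and $g\in\cA$ such that
\begin{equation}\label{FH}
\bF=\bH\mat1g0\alpha
\end{equation}
and $g\ee^{2\ii\Theta}$ is a flat element of $\cA$ whenever $x+L\geqslant|t|$. Moreover, $\bJ=(\bH^\sharp)^{-1}\bH$ is a jump matrix with $A=A_+$.
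\end{lemma}
\begin{proof}
Use a cutoff to patch $\bF_2/\alpha$ near $0$ and $\infty$ with $(-\bar\bF_{21},\bar\bF_{11})^{\mathrm T}/|\bF_1|^2$ elsewhere. This gives a smooth column $h_0$ on $\Omega$ with $\det(\bF_1,h_0)=1$. Applying $\bar\partial$ shows that $\bar\partial h_0=\omega\bF_1$, where $\omega$ is smooth and vanishes near $0$ and $\infty$. Extend $-\omega/(E\ee^{2\ii Lk})$ to a smooth function with compact support in $\CC\setminus\{0\}$. Its Cauchy transform $c$ is smooth, is holomorphic near $0$ and $\infty$, and satisfies $E\ee^{2\ii Lk}\bar\partial c=-\omega$ in $\CC^+$. Hence
\[
h=h_0+E\ee^{2\ii Lk}c\,\bF_1
\]
has entries in $\cA$. Then \eqref{FH} holds with $\bH=(\bF_1,h)\in\cG$ and $g=\det(\bF_2,h)$.

Near $0$ and $\infty$ we have $g\ee^{2\ii\Theta}=-\alpha cE\ee^{2\ii\Theta(x+L,t;\lambda)}$. If $x+L\geqslant|t|$, the last exponential is bounded in $\CC^+$, and its derivatives grow at most like powers of $\lambda^{\pm1}$. So $g\ee^{2\ii\Theta}$ is flat. Finally, $\bJ=\adj(\bH^\sharp)\bH$ has the form \eqref{smat} and determinant $1$. Its entry $A=A_+$ equals $1$ at $0$ and $\infty$, and near these points $\gamma=(\beta-gA_+)/\alpha$, which is flat.
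\end{proof}

\subsection{Reconstruction of potential}
\begin{theorem}[Reconstruction formula]\label{thm:recon}
For every scattering datum and every $(x,t)\in\RR^2$, RH problem \ref{rh1} has a solution, unique up to sign. The functions
\begin{equation}\label{recon}
u=\overline{\left(\frac{\bN_{12}(0)}{\bN_{22}(0)}\right)},\qquad v=-\frac{\bN_{21}(\infty)}{\bN_{11}(\infty)}
\end{equation}
are smooth on $\RR^2$, solve \eqref{mtm}, and depend only on the class of $\bF$. The signs can be chosen so that $\Psi$ solves the Lax pair with $\Psi(0,0;\lambda)=\bI$.
\end{theorem}
\begin{proof}
Let $\bN$ and $\widetilde\bN$ be two solutions. Then $\bR=\widetilde\Psi\Psi^{-1}$ is holomorphic in $\CC\setminus\{0\}$, with $\det\bR=1$ and $\bR^\sharp=\bR$. Near $0$ and $\infty$ in $\Omega$ it equals $\widetilde\bN\bN^{-1}$, so it is smooth there, with $\bR_{21}(0)=\bR_{12}(\infty)=0$. By symmetry it is also bounded near these points in the lower half-plane. Hence $\bR$ is a constant diagonal matrix. The normalization gives $\bR_{11}^2=1$, so $\bR=\pm\bI$.

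For existence we may take $\bF$ normalized. Fix $L$ and apply Lemma \ref{lem:complete} and Proposition \ref{prop:rh2}. Define
\[
\Psi=\bN^{\bJ}\ee^{\ii\Theta\sigma_3}\bH^{-1}\ \text{ in }\CC^+,\qquad
\Psi=\bN^{\bJ}\ee^{\ii\Theta\sigma_3}(\bH^\sharp)^{-1}\ \text{ in }\CC^- .
\]
This matrix is continuous across $\RR\setminus\{0\}$, is fixed by $\sharp$, and solves the Lax pair. In $\CC^+$,
\begin{equation}\label{NNJ}
\bN:=\Psi\bF\ee^{-\ii\Theta\sigma_3}=\bN^{\bJ}\mat1{g\ee^{2\ii\Theta}}0\alpha .
\end{equation}
For $x+L\geqslant|t|$ this belongs to $\cG$ and agrees with $\bN^{\bJ}$ at $0$ and $\infty$. So it solves RH problem \ref{rh1} in this wedge, and there \eqref{recon} is the solution given by Proposition \ref{prop:rh2}. The wedges exhaust $\RR^2$, and by uniqueness the constructions for different $L$ agree up to sign. At $(x,t)=(0,0)$ the matrix $\bF$ itself is a solution, so $\Psi=\pm\bI$ there.
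\end{proof}

We write $\cI(\bF)$ for the solution \eqref{recon}. The mirror symmetry acts on the data by
\[
\check\bX(\lambda)=\sigma_2\,\overline{\bX(1/\bar\lambda)}\,\sigma_2 .
\]
This map preserves $\cG$ and products, and commutes with $\sharp$. It replaces $A_\pm(\lambda)$ by $A_\mp(1/\lambda)$ and $\beta(\lambda)$ by $-\beta(1/\lambda)/\lambda$, so $\check\bF$ is again a scattering datum. If $\bN$ solves RH problem \ref{rh1} for $\bF$, then $\check\bN(-x,t;\lambda)$ solves it for $\check\bF$. By \eqref{recon}, $\cI(\check\bF)$ is the mirror image \eqref{mirror} of $\cI(\bF)$.

\subsection{Behavior outside the light cone}
\begin{theorem}\label{thm:asym}
Let $(u,v)=\cI(\bF)$, and let $(u^+,v^+)$ be the background of the right pair $(p,r)$ of $\bF$. Then, for all $j,l\geqslant0$,
\begin{equation}\label{asym}
\partial_x^j\partial_t^l\big[(u,v)-(u^+,v^+)\big]=O(x^{-\infty}),\qquad x\to+\infty,
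\end{equation}
uniformly for $|t|\leqslant x$. In the same region $\bN_1$ grows at most polynomially in $x$, uniformly for $\lambda\in\Omega$.
\end{theorem}
\begin{proof}
Normalize $\bF$, and take $\bH$, $\bJ$ and $\bM$ as above with $L=0$. Call a function of $(x,t,\lambda)$, with $|t|\leqslant x$ and $\lambda\in\Gamma$, \emph{negligible} if it and all its derivatives are uniformly $O(x^{-\infty})$. Call it \emph{tempered} if each of them grows at most polynomially in $x$.

\emph{Step 1: the coefficient $r$.} The second column of $\bH\bJ^{-1}=\bH^\sharp$ has first entry $A\bH_{12}-\gamma\bF_{11}=-\lambda^{-1}\bar\bF_{21}$. Since $A\equiv0\pmod p$, Eqs.\,\eqref{kappa} and \eqref{rdef} give $\gamma\kappa/\bar\kappa\equiv r\pmod p$. Put
\[
G=\gamma\,\frac{\kappa}{\bar\kappa}\,\ee^{2\ii\Theta}.
\]
This function is flat and tempered, and $G\equiv r\ee^{2\ii\Theta}\pmod p$.

\emph{Step 2: holomorphic approximation of $G$.} Write $w=\ee^{\ii\varphi}$ on $\Gamma$. For $|t|\leqslant x$,
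\[
\partial_\varphi\Theta=\tfrac18\big[(x+t)(1+\lambda^2)+(x-t)(1+\lambda^{-2})\big]\geqslant\tfrac x4,
\]
and $|\partial_\varphi^l\Theta|\leqslant C_lx(|\lambda|+|\lambda|^{-1})^{l+1}$. The Fourier coefficient of $w^{-j}$ in $G$, for $j\geqslant1$, is an oscillatory integral with phase $2\Theta+j\varphi$ and a flat amplitude. Repeated integration by parts shows that it is $O((x+j)^{-K})$ for every $K$. The same holds for its derivatives in $x$ and $t$, which only multiply the amplitude by powers of $\lambda^{\pm1}$. Hence the part $G^-$ of $G$ with negative frequencies is negligible.

Let $q$ be the polynomial in $w$, of degree at most $2d+1$, that interpolates $G^-$ at $\lambda=0$, at $\lambda=\infty$, and at the zeros of $p$ with their multiplicities. It is negligible too. The function $s=G-G^-+q$ belongs to $\cA$, and
\begin{equation}\label{s}
s-G\ \text{is negligible},\qquad s\equiv G\pmod p,\qquad s(0)=s(\infty)=0 .
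\end{equation}

\emph{Step 3: the parametrix.} With $\bP$ belonging to $(p,r)$, define
\[
\bN^a=\bP\bB,\qquad\bB=\mat\kappa{s/(p\kappa)}0{1/(p\kappa)} .
\]
The second column is $(\bP_2+s\bP_1)/(p\kappa)$. It is smooth at the zeros of $p$ by \eqref{kernel} and \eqref{s}. Therefore $\bN^a\in\cG$, $\det\bN^a=1$, and $\bN^a$ and $(\bN^a)^\sharp$ are tempered.

At $0$ and $\infty$ we have $\bN^a=(\bP/\sqrt p)(\sqrt p\,\kappa)^{\sigma_3}$. By \eqref{kappa}, the two values of $\sqrt p\,\kappa$ have modulus one and product one. So $\bN^a$ satisfies \eqref{values} with $(u^+,v^+)$ and a constant multiple of $n^+$. Put $\bM^a=\bN^a(\infty)^{-1}\bN^a$ in $\CC^+$ and $\bM^a=\bN^a(\infty)^{-1}(\bN^a)^\sharp$ in $\CC^-$. Then $\bM^a_+(\infty)=\bI$, and the $(1,2)$- and $(2,1)$-entries of $\bM_+^a(0)$ are $\overline{u^+}$ and $v^+$. Since $\bP^\sharp=\bP$, the jump of $\bM^a$ is
\[
\bJ^a=(\bB^\sharp)^{-1}\bB=\mat A{s\bar\kappa/\kappa}{\lambda\bar s\kappa/\bar\kappa}{(1+\lambda|s|^2)/A}.
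\]
Replacing $s$ by $G$ in this formula gives $\bJ_\Theta$. By \eqref{s}, the difference $s-G$ stays negligible after multiplication by $\lambda$ and division by $A$. So $\bJ^a-\bJ_\Theta$ is negligible.

\emph{Step 4: the error.} The matrix $\bR=\bM(\bM^a)^{-1}$ satisfies $\bR_+(\infty)=\bI$ and
\[
\bR_+=\bR_-(\bI+\Delta),\qquad\Delta=\bM_-^a(\bJ_\Theta-\bJ^a)(\bM_+^a)^{-1},
\]
where $\Delta$ is negligible. Write $\bR_-=\bR(-\ii)(\bI+\bX)$, so that $\bX$ has only negative frequencies. Then $\bX=-\Pi\big((\bI+\bX)\Delta\big)$, where $\Pi$ projects onto negative frequencies. This projection is bounded on the algebra of absolutely convergent Fourier series. The Neumann series shows that $\bX$ and its derivatives in $x$ and $t$ are $O(x^{-\infty})$ in that algebra. Since $\bR_+(\infty)=\bI$, the same holds for $\bR_+-\bI$. Evaluating $\bM_+=\bR_+\bM_+^a$ at $\lambda=0$ gives \eqref{asym}. The bound on $\bN_1=\bN_1^{\bJ}$ follows from \eqref{NJ} and the maximum principle.
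\end{proof}

\subsection{Range of the scattering map}
\begin{theorem}[Main theorem]\label{thm:main}
The map $\cD:\cX\to\cS$ is a bijection, with inverse $\bF\mapsto\cI(\bF)|_{t=0}$. Let $(u_0,v_0)\in\cX$ have backgrounds $(u^\pm,v^\pm)$ and scattering datum $\bF$. Then the following statements hold.
\begin{itemize}
\item[(i)] The unique smooth solution of \eqref{mtm} on $\RR^2$ with initial data $(u_0,v_0)$ is given by RH problem \ref{rh1} and Eq.\,\eqref{recon}.
\item[(ii)] As $x\to\pm\infty$, the difference $(u,v)-(u^\pm,v^\pm)$ and all its derivatives are $O(x^{-\infty})$, uniformly for $|t|\leqslant|x|$. In particular, the flow preserves $\cX$.
\item[(iii)] For each $t$, as $X\to+\infty$,
\begin{equation}\label{charge}
\int_0^X\rho(\pm x,t)\dd x=X\int_{\{A_\pm<0\}}(1+\lambda^{-2})\dd\lambda+O(1).
\end{equation}
So the total charge is finite if and only if $A_+\geqslant0$ and $A_-\geqslant0$.
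\end{itemize}
\end{theorem}
\begin{proof}
Let $(u_0,v_0)\in\cX$ and take $\bF$ from \eqref{Fdef}. By \eqref{jostlim}, the matrix \eqref{N0} solves RH problem \ref{rh1} at $t=0$, and \eqref{recon} returns $(u_0,v_0)$. By uniqueness, $\cI(\bF)|_{t=0}=(u_0,v_0)$. So $\cD$ is injective. Smooth solutions of the Cauchy problem are unique, by integration along characteristics and Gronwall's inequality in each domain of dependence. This proves (i).

Conversely, let $\bF$ be any scattering datum. Apply Theorem \ref{thm:asym} to $\bF$ and to $\check\bF$. Since the mirror image of a background is a background, $\cI(\bF)|_{t=0}\in\cX$. The same theorem shows that at $t=0$, $\bN_1$ grows at most polynomially as $x\to+\infty$, and $\bN_2$ does so as $x\to-\infty$. For $\lambda\in\CC^+$, the solutions $\Psi\bF_1=\ee^{\ii kx}\bN_1$ and $\Psi\bF_2=\ee^{-\ii kx}\bN_2$ of \eqref{spec} therefore decay at $+\infty$ and $-\infty$, respectively. By Proposition \ref{prop:direct}, the scattering data of $\cI(\bF)|_{t=0}$ are the class of $\bF$. So $\cD$ is surjective.

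Statement (ii) at $+\infty$ follows from Theorem \ref{thm:asym}, because the right pair of $\bF$ is $(p_+,r_+)$. At $-\infty$ it follows by applying this to the mirror image of the solution. Statement (iii) follows from (ii) and \eqref{bgcharge}, since $A_\pm$ has the sign of $p_\pm$.
\end{proof}

\begin{remark}
Real poles of every order occur. Let $q$ be a polynomial in $w$ and put
\[
\bF=\mat1{\lambda^{-1}Eq}{\lambda E}1,\qquad\text{so that}\quad\alpha=1-E^2q .
\]
This is a scattering datum, since $\beta$ is flat and $A_\pm$ are real analytic for $\lambda<0$ and equal $1$ at $0$. By Hermite interpolation, $\alpha$ can be made to vanish at any finitely many points of $\Omega\setminus\{0,\infty\}$ to any prescribed orders.
\end{remark}

We now return to RH problem 3.1 of \cite{LXL}. Its jump is $\bJ_\Theta$ with $A=1$ and $D=1+\lambda|\gamma|^2$. It has poles of order $m_j+1$ at points $\lambda_j\in\CC^+$ and at $\bar\lambda_j$, for $j=1,\dots,N$. The residue conditions involve a polynomial $f$ with $f(\lambda_j)\neq0$. They say that $\bM\mathbf{C}_j$ is regular at $\lambda_j$ and $\bM\mathbf{C}_j^\sharp$ is regular at $\bar\lambda_j$, where
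\[
\mathbf{C}_j=\mat1{-f(\lambda)(\lambda-\lambda_j)^{-m_j-1}\ee^{2\ii\Theta}}01 .
\]
The normalization is $\bM(\infty)=\bI$, and the potential is $u=\overline{\bM_{12}(0)}$, $v=\bM_{21}(0)$.

\begin{corollary}\label{cor:LXL}
Let $\gamma$ be smooth and flat, and suppose that $D=1+\lambda|\gamma|^2$ has no zero of infinite order. For any choice of poles and of $f$, the RH problem of \cite{LXL} gives a smooth solution of \eqref{mtm} with initial data in $\cX$. Its background at $+\infty$ is zero, and the zeros of $p_-$ are those of $D$, with the same orders. Consequently:
\begin{itemize}
\item[(a)] the solution is rapidly decreasing in $x$ if and only if $D>0$;
\item[(b)] its charge is finite if and only if $D\geqslant0$;
\item[(c)] its mean charge density as $x\to-\infty$ is $\int_{\{D<0\}}(1+\lambda^{-2})\dd\lambda$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $c$ be the product of $E$ and a rational function with poles only at the $\lambda_j$, chosen so that $c$ has the principal part of $f(\lambda)(\lambda-\lambda_j)^{-m_j-1}$ at each $\lambda_j$. Let $\bJ'$ be the jump matrix with $A=1$ and $(1,2)$-entry $\gamma-c$. Let $\bH$ be $\bN^{\bJ'}(0,0;\cdot)$ restricted to $\CC^+$, so that $(\bH^\sharp)^{-1}\bH=\bJ'$. Put
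\[
\bF=\bH\mat1{cB}0B,\qquad B=\prod_{j=1}^N\Big(\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\Big)^{m_j+1}.
\]
The second column has no zeros, because $f(\lambda_j)\neq0$. Multiplying out \eqref{smat} gives $\alpha=B$, $\beta=\gamma B$, $A_+=1$ and $A_-=D$. So $\bF$ is a scattering datum.

Let $\bN$ solve RH problem \ref{rh1} and put $\widetilde\bN=\bN\diag(1,1/B)$. Define $\bM=\widetilde\bN(\infty)^{-1}\widetilde\bN$ in $\CC^+$ and $\bM=\widetilde\bN(\infty)^{-1}\widetilde\bN^\sharp$ in $\CC^-$. This matrix has the required jump and normalization. The residue conditions hold because
\[
\widetilde\bN\mat1{-c\ee^{2\ii\Theta}}01=\Psi\bH\ee^{-\ii\Theta\sigma_3}
\]
is holomorphic in $\CC^+$. So $\bM$ solves the problem of \cite{LXL}, whose solution is unique by Liouville's theorem. Since $\det\widetilde\bN=1$ and $\widetilde\bN_{11}(0)\widetilde\bN_{11}(\infty)=1$, its potential is \eqref{recon}. The assertions now follow from Theorem \ref{thm:main} and Proposition \ref{prop:direct}.
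\end{proof}

\subsection{Some explicit solutions}\label{sec:ex}
A background, regarded as an element of $\cX$, has $\bF=(\lambda+\ii)^{-d}\bP(0,0;\lambda)$. Thus $\beta=0$ and $\alpha=(\lambda+\ii)^{-2d}p$, and RH problem \ref{rh1} is solved by $\bN=(\lambda+\ii)^{-d}\bP$. So the backgrounds are reflectionless, and all poles of their transmission coefficient $1/\alpha$ are real.

\medskip\noindent\textbf{Case (i)} One real pole of even order. For $p=(\lambda+1)^{2d}$ with $d\geqslant1$, the system \eqref{linsys} gives $u$ and $v$ as $\ee^{\ii t}$ times rational functions of $(x,t)$. By Proposition \ref{prop:eig}, $\lambda=-1$ is an embedded eigenvalue. It is obtained from the RH problem with no limiting procedure, as asked in \cite{LPT}. For $d=1$ and $r=1+\frac12(\lambda+1)$ we obtain the algebraic soliton
\begin{equation}\label{alg}
u=\frac{2\ee^{\ii t}}{1-2\ii x},\qquad v=-\frac{2\ee^{\ii t}}{1+2\ii x}.
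\end{equation}
The other admissible $r$ give its translates and phase rotations.

\medskip\noindent\textbf{Case (ii)} Two simple real poles. Let $p=(\lambda+\eta_1^2)(\lambda+\eta_2^2)$ with $\eta_1>\eta_2>0$. Admissibility means that $r(-\eta_j^2)=\ee^{\ii c_j}/\eta_j$ with real $c_j$. With $\vartheta_j=c_j+2\Theta(x,t;-\eta_j^2)$, Eq.\,\eqref{bg} gives
\begin{equation}\label{per}
u=\frac{\eta_1^2-\eta_2^2}{\eta_1\eta_2\,(\eta_1\ee^{\ii\vartheta_1}-\eta_2\ee^{\ii\vartheta_2})},\qquad
v=\frac{\eta_1^2-\eta_2^2}{\eta_2\ee^{\ii\vartheta_1}-\eta_1\ee^{\ii\vartheta_2}} .
\end{equation}
The density $\rho$ is periodic in $x$, and by \eqref{bgcharge} each period carries the charge $4\pi$.

\medskip\noindent\textbf{Case (iii)} A reflection coefficient that crosses the constraint. In Corollary \ref{cor:LXL} take any poles and
\[
\gamma(\lambda)=C|\lambda|^{-1/2}\ee^{-(\lambda-\lambda^{-1})^2},\qquad C>0 .
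\]
For $\lambda<0$ we have $D=1-C^2\ee^{-2(\lambda-\lambda^{-1})^2}$. The solution is smooth on $\RR^2$ and decays rapidly as $x\to+\infty$ for every $C$. If $C<1$, it also decays rapidly as $x\to-\infty$. If $C=1$, then $D$ has a double zero at $-1$, and the left tail is that of an algebraic soliton \eqref{alg}. If $C>1$, then $D$ has two simple zeros, and the left tail is a wave \eqref{per} whose density has period $2\pi/\sqrt{\ln C}$ and mean $2\sqrt{\ln C}$.

\end{document}
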